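\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\E}{\mathbb E}\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf 1}\newcommand{\eps}{\varepsilon}\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Rank}{Rank}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\numberwithin{equation}{section}

\begin{document}
\title{Prime values of linear forms on diophantine systems of high rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be a system of $r$ integral forms of degree $k\ge2$, and let $l_1,\dots,l_m$ be affine forms with pairwise independent linear parts. We prove the Hardy--Littlewood formula for the solutions of $\F(x)=v$ at which every $l_i(x)$ is prime, under a rank condition independent of $m$. The formula holds on the part of the real variety that is swept out by three-dimensional affine spaces. Without this geometric hypothesis, and in particular on spheres, we show that the Liouville function takes all $2^m$ sign patterns along the forms.
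\end{abstract}
\maketitle

\section{Introduction.}

A system of $r$ forms of degree $k$ obeys a local to global principle once its rank exceeds $r(r+1)(k-1)2^{k-1}$. This is a theorem of Birch \cite{Bi}, recently improved for one form by Diao and Wurzinger \cite{DW}. Cook and Magyar \cite{CM} proved a counterpart for solutions with prime coordinates, and their rank condition has been much reduced in \cite{Ya,LZ,DY}. When there is no equation, Green, Tao and Ziegler \cite{GT1,GT2,GTZ} count the points at which any number of pairwise independent linear forms are prime.

Magyar and Titichetrakun \cite{MT} combined the two problems. Under Birch's condition, which does not involve $m$, they found the expected order of solutions at which $m$ given linear forms are all almost prime, each with $O_{k,r}(m^{3/2})$ prime factors. The natural question is whether the almost primes can be replaced by primes. The difficult range is that of $m$ large compared with the number $n$ of variables. There the forms cannot be used as coordinates. Nor can they be removed by differencing in the circle method, since every step halves the exponent saved. We answer the question, with an asymptotic formula, on the ruled part of the variety.

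Let $\F=(F_1,\dots,F_r)$ consist of integral forms of degree $k\ge2$ in $n$ variables. A point is \emph{nonsingular} if $\partial\F/\partial x$ has rank $r$ there, and $\Rank(\F)$ is the codimension of the set $V^*\subset\C^n$ of singular points. Let $l_1,\dots,l_m$ be integral affine forms whose linear parts $\dot l_i$ are nonzero and pairwise independent. For $h=(h_1,h_2,h_3)$ write $t\cdot h=\sum t_ih_i$ and
\begin{equation}\label{G}
\F(x+t\cdot h)=\sum_{|\nu|\le k}t^\nu G_\nu(x,h).
\end{equation}
The system $G=(G_\nu)_{\nu\ne0}$ consists of $R=r\binom{k+3}3-r$ polynomials. We call $x$ \emph{ruled} over a field if $G(x,h)=0$ has a solution $h$ in that field at which $\partial G/\partial h$ has rank $R$. Thus $\F$ is constant on a three-dimensional affine space through $x$, and this space is a smooth point of its family. The real ruled points form an open cone $U$ of nonsingular points.

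Extend the von Mangoldt function $\La$ and the Liouville function $\lambda$ evenly, with $\La(0)=0$ and $\lambda(0)=1$. Put
\[
\sigma_p^*(v)=\Big(\frac p{p-1}\Big)^m\lim_{e\to\infty}p^{-e(n-r)}\,\#\{x\bmod p^e:\ \F(x)\equiv v,\ p\nmid l_1(x)\cdots l_m(x)\}.
\]
For a smooth compactly supported $\omega\ge0$ whose support consists of nonsingular points, let $J_\omega$ be the density of the image of $\omega\,dx$ under $\F$.

\emph{From now on we assume that $\Rank(\F)\ge B_0(k,r)$, a sufficiently large constant depending only on $k$ and $r$.}

\begin{thm}\label{T1}
Let $\omega$ be as above. Suppose that every point of its support lies in $U$, except possibly those on a subvariety of codimension greater than $r$. Then for every $m$, as $N\to\infty$, uniformly in $v\in\Z^r$,
\[
\sum_{\F(x)=v}\omega(x/N)\prod_{i=1}^m\La(l_i(x))
=N^{n-kr}\Big(J_\omega(N^{-k}v)\prod_p\sigma_p^*(v)+o(1)\Big).
\]
\end{thm}

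Ruled points are plentiful.

\begin{prop}\label{P1}
There is a subvariety $Z$ over $\Q$, of codimension at least $kr+2$, for which the following hold.

(i) For every prime $p$, all points of $\Q_p^n\setminus Z$ are ruled.

(ii) If $k$ is odd, then $U$ contains a zero of $\F$. The same holds in any degree for $\F=\F'(y)-\F'(z)$ with $\Rank(\F')\ge B_0$.

(iii) If $r=1$ and $k\le3$, then $U$ contains every real $x\notin Z$ at which the Hessian has at least $28$ eigenvalues of each sign.
\end{prop}

For example, Theorem \ref{T1} applies throughout the positive orthant to
\[
x_1^3+\dots+x_s^3-x_{s+1}^3-\dots-x_n^3=v
\]
when $s$ and $n-s$ exceed an absolute constant, however many linear forms are given. In odd degree we get the lower bound of \cite{MT} with primes of either sign.

\begin{cor}\label{C1}
Let $k$ be odd and fix $v$. Suppose that for each $p$ the system $\F(x)=v$ has a nonsingular solution in $\Z_p^n$ at which all $l_i$ are units. Then for large $N$ there are $\gg N^{n-kr}(\log N)^{-m}$ solutions with $|x|\le N$ and every $|l_i(x)|$ prime.
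\end{cor}

These results fall short of a complete answer in two ways. First, $B_0$ exceeds Birch's bound. The proof of Theorem \ref{T1} needs rank $O(r^2k^72^k)$ everywhere except in Proposition \ref{P1}(i), which uses Brauer's theorem. Second, a sphere has no ruled points, and we do not obtain primes on it. We can nevertheless pass the parity barrier on every system, by a different argument.

\begin{thm}\label{T2}
Let $\xi_\infty\in\R^n$ and $\xi_p\in\Z_p^n$, for each prime $p$, be nonsingular points. Let $N\to\infty$ along a sequence, with targets $v=v_N$ such that $N^{-k}v\to\F(\xi_\infty)$ and $v\to\F(\xi_p)$ in $\Z_p^r$ for each $p$. Then for large $N$, every element of $\{\pm1\}^m$ equals $(\lambda(l_1(x)),\dots,\lambda(l_m(x)))$ for some solution of $\F(x)=v$ with $|x|\ll N$.
\end{thm}

By compactness, there is thus an absolute constant $n$ such that, for any given forms $l_1,\dots,l_m$ and any signs, every large integer is $x_1^2+\dots+x_n^2$ with the $\lambda(l_i(x))$ equal to these signs.

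To prove Theorem \ref{T1} we weight each solution by the number of short spaces through it. Fix $x^*\in U$ with a corresponding $h^*$. Take a smooth $\psi\ge0$ supported near $h^*$ with $\psi(h^*)>0$, and a small closed ball $\Omega$ about $x^*$. We may arrange that $\partial G/\partial h$ has rank $R$ on $\Omega\times\operatorname{supp}\psi$. The density $\tau(\xi)$ at $0$ of the image of $\psi\,dh$ under $G(\xi,\cdot)$ is then smooth, and after shrinking $\Omega$ it is positive on $\Omega$. Set
\[
H=N^{1/5},\quad Q=N^{1/20},\quad P_\nu=N^{k-|\nu|}H^{|\nu|},\quad \Pi=\prod_{\nu\ne0}P_\nu^r,\quad K=R+20kr+25,
\]
\[
\rho(x)=\Pi H^{-3n}\sum_{h:\ G(x,h)=0}\psi(h/H).
\]
We normalize the Gowers norm by
$\|f\|_{U^m}^{2^m}=N^{-m-1}\sum_{b,u_1,\dots,u_m}\Delta_{u_1}\cdots\Delta_{u_m}f(b)$,
where $\Delta_uf(b)=f(b+u)\overline{f(b)}$.

\begin{thm}\label{T3}
Let $m\ge3$. Fix a smooth compactly supported $\chi$, a periodic function $a$ on $\Z^n$, and $C>0$. If $f_1,\dots,f_m$ are bounded by $1$ and supported in $[-CN,CN]$, then uniformly in $v$,
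\[
\sum_{\F(x)=v}\chi(x/N)a(x)\rho(x)\prod_{i=1}^mf_i(l_i(x))\ll N^{n-kr}\big(\|f_1\|_{U^m}^{1/2}+N^{-2/5}\big).
\]
\end{thm}

All the differencing in its proof takes place inside the affine spaces. The equations are therefore never duplicated, and no rank is spent on the forms.

Two further facts allow us to remove the weight. For $\beta\in(\Q/\Z)^R$ let $S(\beta,x)$ be the mean of $e(\beta\cdot G(x,h))$ over $h$ modulo $\ord\beta$.

\begin{prop}\label{P2}
For $x/N\in\Omega$ we have
\[
\rho(x)=\tau(x/N)\sum_{\ord\beta\le Q}S(\beta,x)+E(x),\qquad\text{with}\quad\sum_{x/N\in\Omega}|E(x)|\ll N^{n-kr-1}.
\]
Moreover $\E_{x\bmod q}|S(\beta,x)|\ll q^{-K}$ if $\ord\beta=q$.
\end{prop}

Let
\[
\rho_W(x)=\sum_{W\beta=0}S(\beta,x)=W^{R-3n}\#\{h\bmod W:\ G(x,h)\equiv0\}.
\]
In Section 3 we define measures $\mu_v$ and $\mu_v^*$ on $\widehat\Z^n$. They describe the local solutions, without and with the prime conditions, and $\mu_v^*$ has total mass $\prod_p\sigma_p^*(v)$.

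\begin{prop}\label{P3}
For each $\eps>0$ there is $c_\eps>0$ such that $\mu_v^*\{\rho_W<c_\eps\}\le\eps$ for all $v$ and all $W$.
\end{prop}

\subsection{Outline and Notations.}
Section 2 proves the theorems, assuming the local results of Section 3 and the circle method estimates of Section 4.

Several ideas are borrowed. Br\"udern, Dietmann, Liu and Wooley \cite{BDLW} applied the Green--Tao theorem inside a linear space on a variety of odd degree. Linear spaces were counted by the circle method in \cite{Bra}. Section 4 adapts Birch's method, with differing degrees treated as in \cite{BHB}. Lemma \ref{KT} is the sampling argument of Katz and Trevisan \cite{KT} for locally decodable codes; see \cite{BG} for related uses in additive combinatorics.

We write $|\cdot|$ for the sup norm, $\|\cdot\|$ for the distance to the nearest integer vector, $\E$ for an average, and $e(t)=e^{2\pi it}$. Implied constants may depend on all fixed data, but never on $N$ or $v$. We use the box inequality, which follows from $s$ applications of Cauchy--Schwarz. If $y_1,\dots,y_s$ are independent, $|b_j|\le1$, and $b_j$ does not depend on $y_j$, then
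\begin{equation}\label{box}
\Big|\E f(y)\prod_jb_j(y)\Big|^{2^s}\le\E\prod_{\epsilon\in\{0,1\}^s}\mathcal C^{|\epsilon|}f\big(y_1^{(\epsilon_1)},\dots,y_s^{(\epsilon_s)}\big).
\end{equation}
Here $\mathcal C$ is conjugation and $y_j^{(0)},y_j^{(1)}$ are independent copies of $y_j$.

\section{Proof of the main results.}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $h$ with $\psi(h/H)\ne0$. The set
\[
X_h=\{x\in\Z^n:\ \F(x)=v,\ G(x,h)=0\}
\]
is invariant under translation by $t\cdot h$ for $t\in\Z^3$. Let $\Sigma_h$ be the sum of $\chi(x/N)a(x)\prod f_i(l_i(x))$ over $X_h$.

Write $\dot l_j(h)=(\dot l_j(h_1),\dot l_j(h_2),\dot l_j(h_3))$. For $2\le j\le m$ put
\[
D_j=\dot l_1(h)\times\dot l_j(h),\qquad y_j=(\dot l_j(h)\times t_j)\cdot h,
\]
where the $t_j$ are independent and uniform in $[1,T]^3\cap\Z^3$, with $T=\lfloor N/H^2\rfloor$. Then
\[
|y_j|\ll N,\qquad \dot l_j(y_j)=0,\qquad \dot l_1(y_j)=t_j\cdot D_j.
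\]
Let $\kappa=\kappa(h)=1+\max_jH^2\gcd(D_j)/|D_j|$, with $\kappa=\infty$ if some $D_j$ vanishes.

We claim that $t_j\cdot D_j$ takes each value with probability $O(\kappa/N)$. Suppose the first coordinate of $D_j$ is the largest. A given value imposes a congruence modulo $|D_j|$ on the last two coordinates of $t_j$, and these determine the first. As $|D_j|\ll H^2\le T$, the congruence has $O(T^2\gcd(D_j)/|D_j|)$ solutions. This proves the claim.

Let $y_1$ be an independent copy of $y_2$. Replace $x$ by $x+y_1+\dots+y_m$ in $\Sigma_h$ and average. Only points with $|x|\le C_1N$ contribute; let $M(h)$ be the number of these in $X_h$. By Fourier inversion, $\chi(x/N)a(x)$ is an integral of linear phases against a measure of bounded mass.

Fix such a phase, and fix $x$ and $y_1$. For $j\ge2$ the factor $f_j(l_j(\cdot))$ does not depend on $y_j$. The linear phase splits into factors each depending on a single $y_j$, and $m\ge3$. So \eqref{box}, with $s=m-1$, bounds the $2^s$-th power of the average over $y_2,\dots,y_m$ by $\mathcal B(l_1(x+y_1))$, where
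\[
\mathcal B(b)=\E\prod_\epsilon\mathcal C^{|\epsilon|}f_1\Big(b+\sum_{j\ge2}\dot l_1\big(y_j^{(\epsilon_j)}\big)\Big)\ge0.
\]
Apply the claim first to $y_1$, and then to the differences $y_j^{(1)}-y_j^{(0)}$. With Cauchy--Schwarz this gives
\[
\E_{y_1}\mathcal B(l_1(x+y_1))\ll\Big(\frac\kappa N\Big)^m\sum_{u\in\Z^s,\ |u|\ll N}\Big|\sum_b\Delta_{u_1}\cdots\Delta_{u_s}f_1(b)\Big|\ll\kappa^m\|f_1\|_{U^m}^{2^s}.
\]
Since $m\le2^s$, H\"older's inequality yields
\begin{equation}\label{Sh}
\Sigma_h\ll M(h)\min\big(1,\kappa(h)\|f_1\|_{U^m}\big).
\end{equation}

It remains to see that $\kappa$ is rarely large. Put $\mathcal M=N^{n-kr}H^{3n}/\Pi$. By Lemma \ref{upper}(iii), the sum of $M(h)$ over the $h$ with given values $\dot l_1(h)=u$ and $\dot l_j(h)=u'$ is $O(\mathcal MH^{-6})$. Here $|u|,|u'|\ll H$.

There are $O(H^4)$ linearly dependent pairs $(u,u')$. An independent pair has a primitive normal $g=(u\times u')/\gcd(u\times u')$. The lattice $g^\perp$ has determinant $\asymp|g|$ and contains two independent vectors of size $O(H)$, so it contains $O(H^2/|g|)$ vectors of that size. Hence the number of pairs with $|g|<H^2/L$ is
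\[
\ll\sum_{0<|g|<H^2/L}H^4|g|^{-2}\ll H^6/L.
\]
It follows that $\sum_hM(h)\ll\mathcal M$, and that the $h$ with $\kappa(h)>L+1$ contribute $O(\mathcal M(L^{-1}+H^{-2}))$ to this sum. Take $L=\|f_1\|_{U^m}^{-1/2}$ and sum \eqref{Sh} against $\Pi H^{-3n}\psi(h/H)$.
\end{proof}

We now bring in the primes. Write
\[
\langle f\rangle=N^{kr-n}\sum_{\F(x)=v}\omega(x/N)f(x),\qquad
\La_z(b)=\prod_{p<z}\frac p{p-1}\1_{p\nmid b},\qquad
f^\otimes(x)=\prod_if(l_i(x)).
\]
Choose $C$ so that $|l_i(x)|\le CN$ whenever $\omega(x/N)\ne0$. Let $z_0=\exp((\log CN)^{1/10})$. Leng \cite{Le}, building on \cite{TT,LSS}, proved that for every $s$ and $A$
\begin{equation}\label{leng}
\big\|(\La-\La_{z_0})\1_{[1,CN]}\big\|_{U^s}\ll_{s,A}(\log N)^{-A}.
\end{equation}
By the triangle inequality the same holds on $[-CN,CN]$. Put $\Theta=\La^\otimes+\La_{z_0}^\otimes$ and $J=J_\omega(N^{-k}v)$.

\begin{lemma}\label{sieve}
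We have $\langle\La_{z_0}^\otimes\rangle=J\prod_p\sigma_p^*(v)+o(1)$. If $0\le f\le1$ is periodic modulo $q\le(\log N)^m$, then
\[
\langle\Theta f\rangle\ll J\int f\,d\mu_v^*+O_\omega(N^{-1/4}),
\]
where the first implied constant does not depend on $\omega$.
\end{lemma}

\begin{proof}
By Lemma \ref{meas} there is $p_0$ such that, for $p>p_0$,
\[
g(p):=\mu_{v,p}(p\mid l_1\cdots l_m)/\mu_{v,p}(\Z_p^n)=m/p+O(p^{-2})\le1/2.
\]
On splitting classes we may suppose that all $p\le p_0$ divide $q$. Let $D=N^{1/(40n)}$, and fix a class $s$ modulo $q$. For squarefree $d<D$ prime to $q$, Proposition \ref{AP} gives
\[
\langle\1_{x\equiv s}\1_{d\mid l_1\cdots l_m}\rangle=J\mu_v(s+q\widehat\Z^n)g(d)+O(d^n/N).
\]
The fundamental lemma of the sieve \cite[Lemma 6.3]{IK} then gives, for $z_0\le z\le D$,
\[
\langle\1_{x\equiv s}\La_z^\otimes\rangle=J\mu_v^*(s+q\widehat\Z^n)\big(1+O(e^{-\log D/\log z}+z^{-1})\big)+O(N^{-1/3}).
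\]
Here we used that the local masses at $p\ge z$ are $1+O(p^{-2})$. If some $l_i(s)$ is not prime to $q$, both main terms vanish.

Taking $z=z_0$ proves the first assertion, and the second for $\La_{z_0}^\otimes$. Finally $\La(b)\ll\La_D(b)$ for $|b|\le CN$, unless $|b|$ is a power of a prime below $D$. There are $O(D\log N)$ such $b$. By Lemma \ref{upper}(ii), each is the value of $l_i$ at $O(N^{n-kr-1})$ of the solutions counted. So the case $z=D$ deals with $\La^\otimes$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\chi_\delta$ be smooth cutoffs, equal to $1$ near the exceptional subvariety and decreasing to its indicator function. That subvariety is a null set on each level set of $\F$. So $J_{\omega\chi_\delta}\to0$ uniformly, by Dini's theorem, and Lemma \ref{sieve} lets us discard $\omega\chi_\delta$. By a partition of unity we may then assume that $\omega$ is supported in the interior of a ball $\Omega$ as in Section 1.

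By Lemma \ref{sieve} it suffices to show that $\langle\Xi\rangle=o(1)$, where $\Xi=\La^\otimes-\La_{z_0}^\otimes$. Fix $\eps>0$ and an integer $w$. Put $W=w!$ and $a=\1_{\rho_W\ge c_\eps}/\rho_W$. Writing $\tau$ for $\tau(x/N)$, we have
\[
|\langle\Xi\rangle|\le|\langle\Xi a\rho/\tau\rangle|+\langle\Theta\1_{\rho_W<c_\eps}\rangle+c_\eps^{-1}\langle\Theta\,|\rho/\tau-\rho_W|\rangle.
\]

Expand $\Xi$ as a telescoping sum of $m$ products. Each has a factor $\La-\La_{z_0}$, and all its factors are $O(\log N)$. Theorem \ref{T3}, with $\chi=\omega/\tau$, and \eqref{leng} show that the first term is $o(1)$. (If $m<3$, add further forms carrying the function $\1_{[-CN,CN]}$.)

The second term is $O(\eps)+o(1)$, by Lemma \ref{sieve} and Proposition \ref{P3}.

For the third, Proposition \ref{P2} gives
\[
|\rho/\tau-\rho_W|\le\sum_{w<\ord\beta\le Q}|S(\beta,x)|+O(|E(x)|).
\]
The error $E$ contributes $o(1)$, since $\Theta\ll(\log N)^m$. At most $q^R$ elements $\beta$ have order $q$. If $q\le(\log N)^m$, then Lemmas \ref{sieve} and \ref{meas} and Proposition \ref{P2} give
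\[
\langle\Theta|S(\beta,\cdot)|\rangle\ll q^{kr+1-K}+N^{-1/4}.
\]
For larger $q\le Q$, Lemma \ref{upper}(i) gives the bound $(\log N)^mq^{kr-K}$. As $K\ge R+kr+3$, the total is $O(1/w)+o(1)$.

Thus $\limsup|\langle\Xi\rangle|\ll\eps+(c_\eps w)^{-1}$, uniformly in $v$. Let $w\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
By Proposition \ref{P1}(ii) there is a zero $x^*\in U$, and we may scale it to have $|x^*|<1$. Let $\omega$ be a bump function at $x^*$. Then $J_\omega(N^{-k}v)\to J_\omega(0)>0$. Hensel's lemma and Lemma \ref{meas} give $\prod_p\sigma_p^*(v)>0$. Proper prime powers are negligible by Lemma \ref{upper}(ii).
\end{proof}

For Theorem \ref{T2} we replace the affine spaces by dilates of a fixed finite set. The next lemma plays the part of the box inequality.

\begin{lemma}\label{KT}
Given $m\ge2$ and $C,\eps>0$, there is $c>0$ such that the following holds for all large $T$. Let $X_1,\dots,X_m$ be random variables in $I=[-CT,CT]\cap\Z$ with
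\[
\mathbb P(X_i=s,\ X_j=s')\le CT^{-2}\qquad(i\ne j).
\]
Call $f_1:I\to\{\pm1\}$ bad if there are $f_2,\dots,f_m:I\to\{\pm1\}$ with $|\E\prod_if_i(X_i)|\ge\eps$. Then the proportion of bad functions is at most $e^{-cT}$.
\end{lemma}

\begin{proof}
Given $f_2,\dots,f_m$, put $\mathcal D(s)=\E\,\1_{X_1=s}\prod_{i\ge2}f_i(X_i)$, so that $|\mathcal D(s)|\ll1/T$. Keep each value $f_i(s')$ independently with probability $\theta$. Divide the kept values by $\theta$ and replace the others by $0$. Let $\widetilde{\mathcal D}$ be the function that results in place of $\mathcal D$.

Then $\widetilde{\mathcal D}(s)$ has mean $\mathcal D(s)$. If $X'$ is an independent copy of $X$, its variance is at most
\[
\theta^{-m}\,\mathbb P(X_1=X_1'=s,\ X_i=X_i'\text{ for some }i\ge2)\ll\theta^{-m}T^{-3}.
\]
So $\sum_s|\mathcal D(s)-\widetilde{\mathcal D}(s)|$ has mean $O(\theta^{-m/2}T^{-1/2})$. For large $T$, some outcome therefore keeps $O(\theta T)$ values and has this error at most $\eps/4$.

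There are $\exp(O(\theta\log(1/\theta)T))$ ways to choose that many positions and signs. Hence the set of all $\mathcal D$ contains an $\eps/2$-net, in $\ell^1$, of that size. A bad $f_1$ satisfies $|\sum_sf_1(s)\mathcal D(s)|\ge\eps/2$ for a member of the net. For each member, Hoeffding's inequality bounds the proportion of such $f_1$ by $2e^{-c'T}$, with $c'$ independent of $\theta$. Now take $\theta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume $m\ge2$. Let $d=d(k,r)$ be so large that systems of rank $d-r$ satisfy \eqref{rank} below. Take $h=(h_1,\dots,h_d)$ from Lemma \ref{gen}, and write
\[
\F(x+u\cdot h)=\sum_{|\nu|<k}u^\nu c_\nu(x)+\F^\circ(u).
\]
Here $c_0=\F$, and $c_\nu$ has degree $k-|\nu|$. Proposition \ref{diff} applies to $c=(c_\nu)$ and to each system $(c,\dot l_i)$. Let $\Delta$ be the sum of the degrees of the forms in $c$.

The singular set of $c$ has codimension greater than $r$. So we may move each $\xi_\infty,\xi_p$ within its level set of $\F$ to a nonsingular point of $c$. Let $p_0,\delta,M$ be as in Proposition \ref{diff}(ii). Fix a small $\delta'>0$, and let $T$ be large. Constants below are independent of $T$.

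\emph{The finite set.} For $0<|\nu|<k$ choose $g_\nu\in\Z^r$ with
\[
g_\nu=T^{k-|\nu|}c_\nu(\xi_\infty)+O(M),\qquad g_\nu\equiv c_\nu(\xi_p)\pmod{M\Z_p}\quad(p\le p_0).
\]
Put $g(u)=\F^\circ(u)+\sum_{0<|\nu|<k}g_\nu u^\nu$. If $u\in M\Z^d$ and $|u|\le\delta'T$, then $g(u)\equiv0\pmod M$ and $g(u)=O(\delta'T^k)$. So $g$ takes some value $g_0$ on a set $\mathcal E$ of $\gg T^{d-kr}$ such $u$.

Let $u$ be uniform in $\mathcal E$ and put $X_i=\dot l_i(u\cdot h)$. By Lemma \ref{upper}(ii) for $\F^\circ$, these variables satisfy the hypothesis of Lemma \ref{KT}, with $C$ independent of $T$. Use that lemma with $\eps=2^{-m}$, for each index $i$ in place of $1$.

\emph{Its dilates.} Let $\mathcal W$ be the set of integer pairs $(x,t)$ with
\[
t\equiv1\ (\mathrm{mod}\ M),\qquad N/T\le t\le(1+\delta')N/T,\qquad |x|\le(|\xi_\infty|+1)N,
\]
\[
c_0(x)=v-g_0t^k,\qquad c_\nu(x)=g_\nu t^{k-|\nu|}\quad(0<|\nu|<k).
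\]
For $(x,t)\in\mathcal W$ and $u\in\mathcal E$,
\begin{equation}\label{dil}
\F(x+tu\cdot h)=v-g_0t^k+t^kg(u)=v.
\end{equation}
If $\delta'$ is small and $T,N$ are large, the right-hand sides defining $\mathcal W$ meet the conditions of Proposition \ref{diff}(ii). Each $t$ therefore occurs with $\gg N^{n-\Delta}$ points $x$. By part (i), only $O(N^{n-\Delta-1})$ of them have a given value of $l_i(x)$. So, for $(x,t)$ uniform in $\mathcal W$, the law of $(l_i(x),t)$ is at most a constant times the uniform law on a box $[-C'N,C'N]\times[N/T,2N/T]$.

Green, Tao and Ziegler proved that $\prod_{s\in I'}\lambda(b+st)$ has mean $o(1)$ over this box, for fixed $T$ and every fixed nonempty finite $I'\subset\Z$; see \cite[Proposition 9.1]{GT1} and \cite{GT2,GTZ}. Thus the function $s\mapsto\lambda(b+st)$ is asymptotically uniform in $\{\pm1\}^I$. Consequently
\[
f_i(s)=\lambda(l_i(x)+st)
\]
is bad for a proportion $O(e^{-cT})+o(1)$ of $\mathcal W$.

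Fix $T$ large. For large $N$, some $(x,t)\in\mathcal W$ has no bad $f_i$. Then every nonempty product of the variables $f_i(X_i)=\lambda(l_i(x+tu\cdot h))$ has mean less than $2^{-m}$ in absolute value. So each sign pattern occurs for some $u\in\mathcal E$, and \eqref{dil} completes the proof.
\end{proof}

\section{The local factors.}

Write $B=\Rank(\F)$. The expansion \eqref{G} makes sense with any number $d$ of directions.

\begin{lemma}\label{alg}
Let $\Gamma=\sum_\nu\theta_\nu\cdot G_\nu$ with complex coefficients. Let $z$ be one of the blocks $x,h_1,\dots,h_d$ that occurs in a term with $\theta_\nu\ne0$. For any constant vector $b$, the set $\{\nabla_z\Gamma=b\}$ has codimension at least $B$ in $\C^{(d+1)n}$.
\end{lemma}

\begin{proof}
Give the blocks positive weights that separate the multidegrees. The part of $\nabla_z\Gamma-b$ of top weight is then $\nabla_z(\theta_\nu\cdot G_\nu)$ for a single $\nu$. Passing to parts of top weight cannot lower the dimension of the zero set.

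On the diagonal, where all blocks equal $x$, this gradient is a positive multiple of $\nabla(\theta_\nu\cdot\F)(x)$. Its zero set is thus a cone meeting the diagonal inside $V^*$. So it has dimension at most $dn+n-B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Let $\Sigma\subset\C^{4n}$ be the set where $\partial G/\partial h$ has rank less than $R$. Taking a union over $\theta$ in Lemma \ref{alg} shows that $\Sigma$ has codimension at least $B-R$. Let $Z$ be the closure of the set of $x$ whose fibre $\Sigma_x$ has codimension less than $B/2$. It is defined over $\Q$ and has codimension at least $B/2-R$.

Let $\mathbb K$ be $\R$ or $\Q_p$, let $x\in\mathbb K^n\setminus Z$, and let $3d<B/2$. For an independent triple $u$ in $d$-space, the linear maps $A$ into $n$-space with $Au\in\Sigma_x$ have codimension at least $B/2$. The triples form a family of dimension $3d$. So a dense set of maps $A:\mathbb K^d\to\mathbb K^n$ send no independent triple into $\Sigma_x$. Therefore $x$ is ruled provided that, for a nonempty open set of $A$, the $kr$ homogeneous parts of $\F(x+Au)-\F(x)$ vanish on a three-dimensional subspace of $\mathbb K^d$.

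Over $\Q_p$ such a subspace always exists once $d\ge d_0(k,r)$. This is Brauer's theorem \cite{Br}; for bounds uniform in $p$ see \cite{Wo}. It proves (i).

Over $\R$, let $4\mid d$ and regard $\R^d$ as a quaternionic space. Restrict a system of odd forms to the orthonormal frame $(u,\mathbf iu,\mathbf ju,\mathbf ku)$. The coefficients of the restriction are odd functions of $u\in S^{d-1}$. If there are fewer than $d$ of them, the Borsuk--Ulam theorem gives a four-dimensional subspace on which the system vanishes.

For odd $k$, apply this to $\F(Au)$ with $d>R+r$. As above, if $4d<B-R$ we can choose $A$ to send no independent quadruple into $\Sigma$. This gives a ruled zero. For $\F'(y)-\F'(z)$, take a real $(y,h)$ outside the set $\Sigma$ of $\F'$. Then $(y,y)$ is ruled, with directions $(h,h)$. This proves (ii).

For (iii) take $d=56$. For an open set of $A$ the quadratic part has signature $(28,28)$, so it vanishes on a subspace of dimension $28$. Inside that subspace apply the Borsuk--Ulam argument to the linear and cubic parts, which have at most $4+20$ coefficients on a frame.
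\end{proof}

\begin{lemma}\label{gen}
Let $2\le d\le B$ and $R_d=r\binom{k+d}d$. There is an integral $h=(h_1,\dots,h_d)$ such that:

(i) the forms $u\mapsto\dot l_i(u\cdot h)$ are pairwise independent;

(ii) $\F^\circ(u)=\F(u\cdot h)$ has rank at least $d-r$;

(iii) with $c=(G_\nu(\cdot,h))_{|\nu|<k}$, the Jacobian of each system $(c,\dot l_i)$ drops rank only in codimension at least $B-R_d$.
\end{lemma}

\begin{proof}
Each property holds for generic $h$. This is clear for (i). For (iii), apply Lemma \ref{alg} with $z=x$ and $b$ a multiple of $\dot l_i$, and take a union over the coefficients.

For (ii), fix $u\ne0$ and $\theta\ne0$, and change basis so that $u=e_1$. If $\nabla(\theta\cdot\F^\circ)(u)=0$, then either $h_1\in V^*$ or each of $h_2,\dots,h_d$ satisfies a nontrivial linear equation. This has codimension at least $d-1$ in $h$. The pairs $(u,[\theta])$ have dimension $d+r-1$. So for generic $h$ the singular set of $\F^\circ$ has dimension at most $r$.
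\end{proof}

For a compact open set $A\subset\Z_p^n$ define
\[
\mu_{v,p}(A)=\lim_{e\to\infty}p^{er}\operatorname{vol}\{x\in A:\ \F(x)\equiv v\bmod p^e\},
\]
\[
d\mu_{v,p}^*=\Big(\frac p{p-1}\Big)^m\1_{p\nmid l_1\cdots l_m}\,d\mu_{v,p}.
\]
Let $\mu_v$ and $\mu_v^*$ be the products over $p$. By orthogonality,
\begin{equation}\label{mu}
\mu_v(A)=\sum_{\beta\in(\Q/\Z)^r}\int_Ae\big(\beta\cdot(\F(x)-v)\big)\,dx,
\end{equation}
and similarly for $\mu_{v,p}$ with $\beta$ of $p$-power order. These series converge absolutely by \eqref{complete} below.

\begin{lemma}\label{meas}
Uniformly in $v$, the masses $\mu_{v,p}(\Z_p^n)$ and $\sigma_p^*(v)$ are $1+O(p^{-2})$, and $\mu_{v,p}(p\mid l_1\cdots l_m)=m/p+O(p^{-2})$. Also $\mu_v^*(s+q\widehat\Z^n)\ll q^{kr+1-n}$ for all $s$ and $q$.
\end{lemma}

\begin{proof}
Let $A$ be $\Z_p^n$ or $\{p\mid l_1\cdots l_m\}$. By inclusion--exclusion, $\1_A$ is a combination of linear phases with coefficient sum $O(1)$ in absolute value. So \eqref{complete} gives $\mu_{v,p}(A)=\operatorname{vol}(A)+O(p^{-2})$. Pairwise independence of the forms gives the first assertions.

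For $A=s+q\widehat\Z^n$, substitute $x=s+qy$. By \eqref{complete}, the term $\beta$ of \eqref{mu} is $O(q^{-n}\ord(q^k\beta)^{-K})$. These bounds sum to $O(q^{kr-n})$, which therefore bounds $\prod_{p\mid q}\mu_{v,p}(s+q\Z_p^n)$. Passing to $\mu_v^*$ costs a factor $\ll(q/\varphi(q))^m\ll q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
The function $\rho_W$ is multiplicative in $W$. Write $W=W_1W_2$, where $W_1$ contains the primes up to $p_1$ and $W_2$ the others. Lemma \ref{meas} and Proposition \ref{P2} give
\[
\int|\rho_{W_2}-1|\,d\mu_v^*\ll\sum_{q>p_1}q^{R+kr+1-K}\ll p_1^{-1}.
\]
So for $p_1=p_1(\eps)$ we have $\rho_{W_2}\ge1/2$ outside a set of measure $\eps/2$.

Now fix $p\le p_1$. The set $Z(\Z_p)$ meets $O_p(p^{e\dim Z})$ classes modulo $p^e$ \cite[Th\'eor\`eme 8]{Se}. By Lemma \ref{meas} these classes have total measure $O_p(p^{-e})$. Remove them, with $e$ so large that this is at most $\eps/(2p_1)$.

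What remains of $\Z_p^n$ is compact and consists of ruled points. At each of them we may scale the nonsingular solution $h$ into $\Z_p^{3n}$. The implicit function theorem then bounds $\rho_{p^j}$ below on a neighbourhood of the point, uniformly in $j$. By compactness there is a positive lower bound on the whole set. Multiply these bounds over $p\le p_1$.
\end{proof}

\section{Appendix: Counting solutions and linear spaces.}

Up to Proposition \ref{diff}, we use only that
\begin{equation}\label{rank}
\Rank(\F)\ge5k(R+r)2^kK+r+3.
\end{equation}
Let $\Phi(y_1,\dots,y_k)$ be the multilinear part of $\F(y_1+\dots+y_k)$.

\begin{lemma}\label{weyl}
Let $y_j$ be independent and uniform in $[1,L_j]^n\cap\Z^n$, with integers $L_j\ge2$. Let $b_j$ be as in \eqref{box}, let $\beta\in\R^r$, and let $1\le Y\le\min L_j$. Then either
\[
\E\,e(\beta\cdot\Phi(y))\prod_jb_j(y)\ll Y^{-\Rank(\F)/2^k},
\]
or there is an integer $1\le q\ll Y^{rk}$ with $\|q\beta\|\ll Y^{rk}/(L_1\cdots L_k)$.
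\end{lemma}

\begin{proof}
Let $L_k$ be the largest length. Put $\theta_i=\beta\cdot\Phi(u_1,\dots,u_{k-1},e_i)$. By \eqref{box}, the $2^k$-th power of the average is
\[
\ll(L_1\cdots L_{k-1})^{-n}\sum_{|u_j|<L_j}\prod_i\min\big(1,(L_k\|\theta_i\|)^{-2}\big).
\]
Sort the $u_{k-1}$ by orthant, and by the cube of side $1/L_k$ that contains $\theta$ modulo $1$. Taking differences within each class bounds the sum by a constant times the number of $(u_j)$ with $|u_j|<L_j$ and $\|\theta\|<1/L_k$.

Davenport's shrinking lemma \cite[Lemma 12.6]{Da} states that for a real symmetric matrix $A$, with $L>1$, $0<\delta\le1/L$ and $0<\eta\le1$,
\[
\#\{|u|<L:\|Au\|<\delta\}\ll_n\eta^{-n}\,\#\{|u|<\eta L:\|Au\|<\eta\delta\}.
\]
Apply it to each $u_j$ with $\eta=Y/L_j$. The $2^k$-th power is then $\ll Y^{-(k-1)n}$ times the number of $(u_j)$ with $|u_j|<Y$ and $\|\theta\|<Y^{k-1}/(L_1\cdots L_k)$.

Suppose the $r\times n$ matrix $(\Phi(u_1,\dots,u_{k-1},e_i))_i$ has rank $r$ at one of these points. Then a nonzero minor gives the second alternative, by Cramer's rule. Otherwise all the points lie on a cone that meets the diagonal in $V^*$. It has dimension at most $(k-1)n-\Rank(\F)$, and the first alternative follows.
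\end{proof}

Let $\mathcal I$ be a nonempty set of indices $\nu$ from \eqref{G}, and let $\alpha=(\alpha_\nu)_{\nu\in\mathcal I}$ with $\alpha_\nu\in(\R/\Z)^r$. Define $\hgt(\alpha)$ as the least $Y\ge1$ for which some $q\le Y$ has $\|q\alpha_\nu\|\le Y/P_\nu$ for all $\nu\in\mathcal I$. The set $\{\hgt\le Y\}$ has measure $\ll Y^{r|\mathcal I|+1}\prod_{\mathcal I}P_\nu^{-r}$. Hence
\begin{equation}\label{int}
\int_{\hgt\ge Y}\hgt(\alpha)^{-K}\,d\alpha\ll Y^{r|\mathcal I|+1-K}\prod_{\nu\in\mathcal I}P_\nu^{-r}\qquad(Y\ge1).
\end{equation}

\begin{lemma}\label{sum}
Suppose $\Rank(\F)\ge5k(R+r)2^kK$, and fix a smooth compactly supported $\chi$. Let $\phi$ be a real polynomial of degree less than $k$. Let $|b(x)|\le1$, with $b=1$ if $0\in\mathcal I$. Then, uniformly in $b$ and $\phi$,
\[
N^{-n}H^{-3n}\sum_{x,h}b(x)\chi\Big(\frac xN,\frac hH\Big)e\Big(\sum_{\nu\in\mathcal I}\alpha_\nu\cdot G_\nu(x,h)+\phi(x,h)\Big)\ll\hgt(\alpha)^{-K}.
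\]
If $\mathcal I=\{0\}$, the same holds without the variable $h$.
\end{lemma}

\begin{proof}
Fix $\nu\in\mathcal I$. Shift $x$ by a sum of $k-|\nu|$ vectors from $[1,N]^n$, and each $h_i$ by a sum of $\nu_i$ vectors from $[1,H]^n$. Average over these $k$ shifts. Only $O(N^nH^{3n})$ base points contribute. Expand $\chi$ into linear phases.

The monomials of the phase that involve all $k$ shifts make up exactly $\alpha_\nu\cdot\Phi$. Every other factor, including $b$, is independent of at least one shift. So Lemma \ref{weyl} applies. Take $Y=\hgt(\alpha)^{1/(5k(R+r))}$, which is admissible since $\hgt(\alpha)\le N^k$.

If the first alternative holds for some $\nu$, we are done. If the second holds for all $\nu$, the product of the denominators shows that $\hgt(\alpha)\ll\hgt(\alpha)^{1/5}$. Then $\hgt(\alpha)\ll1$ and the bound is trivial.
\end{proof}

Let $\alpha=\beta$ be rational, let $b$ and $e(\phi)$ be periodic, and let $N\to\infty$. Then $\hgt(\beta)=\ord\beta$ for large $N$, and we obtain the bound for complete sums
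\begin{equation}\label{complete}
\E_{x,h}\,b(x)\,e\Big(\sum_{\nu\in\mathcal I}\beta_\nu\cdot G_\nu+\phi\Big)\ll(\ord\beta)^{-K}.
\end{equation}

\begin{lemma}\label{upper}
The following bounds are uniform in $v$ and in the prescribed values. In each, $|x|\le CN$.

(i) For $q\le N^{1/2}$, the number of solutions of $\F(x)=v$ in a given class modulo $q$ is $O((N/q)^{n-kr})$.

(ii) The number of solutions of $\F(x)=v$ with prescribed values of two independent linear forms is $O(N^{n-kr-2})$. This remains true, uniformly, if integral terms of lower degree are added to $\F$. With one form prescribed, the number is $O(N^{n-kr-1})$.

(iii) The number of $(x,h)$ with $|h|\le CH$, $\F(x)=v$, $G(x,h)=0$ and prescribed $\dot l_1(h),\dot l_j(h)$, where $j\ne1$, is $O(N^{n-kr}H^{3n-6}/\Pi)$.
\end{lemma}

\begin{proof}
In each case we majorize by a smooth weight, detect the equations by orthogonality, and use Lemma \ref{sum} with \eqref{int}.

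For (i) substitute $x=s+qy$. The top coefficient of the phase is $q^k\alpha$, and $\alpha\mapsto q^k\alpha$ preserves Haar measure.

For (ii) and (iii), change coordinates so that the common kernel of the two forms is $L=\Z^{n-2}\times\{0\}$. For fixed $\theta\ne0$, the singular cone of $\theta\cdot\F|_L$ is cut into a subset of $V^*$ by two further homogeneous equations. Taking a union over $[\theta]$ gives $\Rank(\F|_L)\ge\Rank(\F)-r-3$.

Now fix the last two coordinates of $x$, and in (iii) those of each $h_i$ as well. The equations become those attached to $\F|_L$, plus terms of degree less than $k$. This gives $O(N^{n-2-kr})$ solutions in (ii), and $O(N^{n-2-kr}H^{3n-6}/\Pi)$ in (iii). The remaining bounds follow on summing over one or two coordinates of $x$.
\end{proof}

For the asymptotic formulas we take as major arcs the points $\alpha_\nu=\beta_\nu+\gamma_\nu/P_\nu$ with $\ord\beta\le Q$ and $|\gamma|\le Q$. These arcs are disjoint, and they contain $\{\hgt\le Q\}$.

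\begin{prop}\label{AP}
Let $\omega$ be as in Section 1. Uniformly in $v$, $s$ and $q\le Q$,
\[
\sum_{\F(x)=v,\ x\equiv s\ (q)}\omega(x/N)=N^{n-kr}\big(J_\omega(N^{-k}v)\,\mu_v(s+q\widehat\Z^n)+O(N^{-1})\big).
\]
\end{prop}

\begin{proof}
The indicator of the class is an average of linear phases. So by Lemma \ref{sum} and \eqref{int}, the minor arcs contribute $O(N^{n-kr}Q^{r+1-K})$.

On a major arc the summand is a function of period at most $Q^2$, times a function that is smooth at scale $N/Q$. By Poisson summation, the exponential sum equals
\[
N^n\int_{s+q\widehat\Z^n}e(\beta\cdot\F(x))\,dx\int_{\R^n}\omega(\xi)e(\gamma\cdot\F(\xi))\,d\xi+O_A(N^{-A}).
\]
The real integral decays faster than any power of $|\gamma|$, because $\F$ is a submersion on the support of $\omega$. So we may extend $\gamma$ to $\R^r$, and Fourier inversion gives $J_\omega$. By \eqref{complete}, extending the sum over $\beta$ to the series \eqref{mu} costs $O(Q^{r+1-K})$, which is $O(N^{-1})$.
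\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
We have $\rho(x)=\Pi\int\mathcal S(\alpha,x)\,d\alpha$, where
\[
\mathcal S(\alpha,x)=H^{-3n}\sum_h\psi(h/H)e(\alpha\cdot G(x,h)).
\]
In Lemma \ref{sum}, choose $b(x)$ to cancel the argument of $\mathcal S(\alpha,x)$. This gives $\sum_{x/N\in\Omega}|\mathcal S(\alpha,x)|\ll N^n\hgt(\alpha)^{-K}$. By \eqref{int}, the minor arcs contribute $O(N^nQ^{R+1-K})=O(N^{n-kr-1})$ to $\sum|E(x)|$.

On a major arc the period is at most $Q$ and the scale of smoothness is $H/Q$. Also $G_\nu(x,h)/P_\nu=G_\nu(x/N,h/H)$. Poisson summation gives
\[
\mathcal S(\alpha,x)=S(\beta,x)\int\psi(\eta)e\big(\gamma\cdot G(x/N,\eta)\big)\,d\eta+O_A(N^{-A}).
\]
The integral decays rapidly in $\gamma$, uniformly for $x/N\in\Omega$, and its integral over $\gamma\in\R^R$ is $\tau(x/N)$. This proves the formula. The last assertion is \eqref{complete} with $b$ chosen in the same way.
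\end{proof}

The final statement is needed only for Theorem \ref{T2}.

\begin{prop}\label{diff}
Let $c=(c^{(1)},\dots,c^{(k)})$, where $c^{(j)}$ consists of $r_j$ integral forms of degree $j$. Put $\Delta=\sum jr_j$. Suppose that the linear forms are independent, and that $\Rank(c^{(j)})$ is large in terms of $k$ and $\sum r_j$ for each $j\ge2$.

(i) Uniformly in $b$, the system $c(x)=b$ has $O(N^{n-\Delta})$ solutions with $|x|\le CN$.

(ii) There is $p_0$ with the following property. Given nonsingular points $\xi_\infty\in\R^n$ and $\xi_p\in\Z_p^n$ of $c$, for $p\le p_0$, there are $\delta>0$ and an integer $M$ composed of primes up to $p_0$, such that $c(x)=b$ has $\gg N^{n-\Delta}$ solutions with $|x|\le(|\xi_\infty|+1)N$ whenever $N$ is large and
\[
|N^{-j}b^{(j)}-c^{(j)}(\xi_\infty)|\le\delta\quad(1\le j\le k),\qquad b\equiv c(\xi_p)\pmod{M\Z_p}\quad(p\le p_0).
\]
\end{prop}

\begin{proof}
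Define heights as before, with $N^j$ in place of $P_\nu$ for the frequency $\alpha^{(j)}$. We show that for any prescribed $K'$, if the ranks are large enough,
\begin{equation}\label{dd}
N^{-n}\sum_x\chi(x/N)e(\alpha\cdot c(x))\ll\hgt(\alpha)^{-K'}.
\end{equation}
Let $Y_j$ be the height of $(\alpha^{(j)},\dots,\alpha^{(k)})$, and put $Y_{k+1}=1$. Let $A$ be large in terms of $k$ and $\sum r_j$. Take the largest $j\le k$ with $Y_j\ge\hgt(\alpha)^{A^{1-j}}$, and set $Y=\hgt(\alpha)^{A^{-j}}$. Then $Y_{j+1}\le Y\le N^{k/A}$ and $Y_j\ge Y^A$. We may assume that $Y$ is large.

There is $q\le Y$ such that $\alpha^{(i)}=a_i/q+\gamma_i/N^i$ with $|\gamma_i|\le Y$ for all $i>j$. On a class modulo $q$, the weight and the terms of degree above $j$ together form a function that is smooth at scale $N/Y$.

Suppose $j\ge2$. Shift $x$ by $q(y_1+\dots+y_j)$ with $y_i\in[1,N/Y^2]^n$. On the range of the shifts, that smooth function is an integral of linear phases against a measure of bounded mass. Apply Lemma \ref{weyl} to $c^{(j)}$, with $\beta=q^j\alpha^{(j)}$. The second alternative would give $Y_j\ll Y^{jr_j+2j+1}$, contradicting $Y_j\ge Y^A$. The first gives \eqref{dd}.

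Suppose $j=1$, and let $\theta$ be the coefficient vector of $\alpha^{(1)}\cdot c^{(1)}$. If $\|q\theta\|\le Y^3/N$, linear independence gives $Y_1\ll Y^3$, again a contradiction. Otherwise Poisson summation on each class modulo $q$ saves any power of $Y$. This proves \eqref{dd}.

Integrating \eqref{dd} gives (i). For (ii), let $\chi$ be a bump function at $\xi_\infty$. As before, \eqref{dd} also bounds the complete sums, and the proof of Proposition \ref{AP} applies. It shows that the weighted count is $N^{n-\Delta}$ times the product of the real and $p$-adic densities, with error $O(N^{n-\Delta-1})$. The $p$-adic densities are $1+O(p^{-2})$ uniformly in $b$, so their product over $p>p_0$ is at least $1/2$ for a suitable $p_0$. The implicit function theorem at $\xi_\infty$ and at the $\xi_p$ bounds the remaining densities below.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bi} B. J. Birch, \emph{Forms in many variables}, Proc. Roy. Soc. London Ser. A 265 (1962).
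\bibitem{Bra} J. Brandes, \emph{Forms representing forms and linear spaces on hypersurfaces}, Proc. London Math. Soc. 108 (2014).
\bibitem{Br} R. Brauer, \emph{A note on systems of homogeneous algebraic equations}, Bull. Amer. Math. Soc. 51 (1945).
\bibitem{BG} J. Bri\"et, S. Gopi, \emph{Gaussian width bounds with applications to arithmetic progressions in random settings}, Int. Math. Res. Not. (2020).
\bibitem{BHB} T. D. Browning, D. R. Heath-Brown, \emph{Forms in many variables and differing degrees}, J. Eur. Math. Soc. 19 (2017).
\bibitem{BDLW} J. Br\"udern, R. Dietmann, J. Liu, T. D. Wooley, \emph{A Birch--Goldbach theorem}, Arch. Math. 94 (2010).
\bibitem{CM} B. Cook, \'A. Magyar, \emph{Diophantine equations in the primes}, Invent. Math. 198 (2014).
\bibitem{Da} H. Davenport, \emph{Analytic methods for Diophantine equations and Diophantine inequalities}, 2nd ed., Cambridge, 2005.
\bibitem{DW} Y. Diao, L. Wurzinger, \emph{Forms and polynomial covers in many variables}, arXiv:2611.33114.
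\bibitem{DY} Y. Diao, S. Yamagishi, \emph{Prime points on smooth hypersurfaces}, arXiv:2610.09735.
\bibitem{GT1} B. Green, T. Tao, \emph{Linear equations in primes}, Ann. of Math. 171 (2010).
\bibitem{GT2} B. Green, T. Tao, \emph{The M\"obius function is strongly orthogonal to nilsequences}, Ann. of Math. 175 (2012).
\bibitem{GTZ} B. Green, T. Tao, T. Ziegler, \emph{An inverse theorem for the Gowers $U^{s+1}[N]$-norm}, Ann. of Math. 176 (2012).
\bibitem{IK} H. Iwaniec, E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.
\bibitem{KT} J. Katz, L. Trevisan, \emph{On the efficiency of local decoding procedures for error-correcting codes}, STOC 2000.
\bibitem{Le} J. Leng, \emph{Efficient equidistribution of nilsequences}, arXiv:2312.10772.
\bibitem{LSS} J. Leng, A. Sah, M. Sawhney, \emph{Quasipolynomial bounds on the inverse theorem for the Gowers $U^{s+1}[N]$-norm}, arXiv:2402.17995.
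\bibitem{LZ} J. Liu, L. Zhao, \emph{On forms in prime variables}, Trans. Amer. Math. Soc. 376 (2023).
\bibitem{MT} \'A. Magyar, T. Titichetrakun, \emph{Almost prime solutions to diophantine systems of high rank}, arXiv:1607.05773.
\bibitem{Se} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981).
\bibitem{TT} T. Tao, J. Ter\"av\"ainen, \emph{Quantitative bounds for Gowers uniformity of the M\"obius and von Mangoldt functions}, J. Eur. Math. Soc. 27 (2025).
\bibitem{Wo} T. D. Wooley, \emph{On the local solubility of Diophantine systems}, Compositio Math. 111 (1998).
\bibitem{Ya} S. Yamagishi, \emph{Diophantine equations in primes: density of prime points on affine hypersurfaces}, Duke Math. J. 171 (2022).
\end{thebibliography}
\end{document}
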